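\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Boundaries of minimal dimension]{Domains with boundary of minimal dimension covering compact and finite volume manifolds}
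\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 2$ we construct a non-homogeneous contractible bounded domain in $\Cb^d$ which covers a compact manifold and whose boundary has Hausdorff dimension $2d-1$. So the rigidity theorems for domains with smooth, convex, or semialgebraic boundary have no common extension in terms of Hausdorff dimension. Boundaries of minimal dimension are in fact abundant: every smooth algebraic variety is Zariski locally covered by a bounded domain with such a boundary, and every Teichm\"uller space of genus at most two is biholomorphic to one.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\Cb^d$ which has both a regular boundary and a quotient of finite volume tends to be symmetric. For compact quotients, $\Omega$ is biholomorphic to the ball when $\partial\Omega$ is $C^2$ (Wong~\cite{W1977}, Rosay~\cite{R1979}) or just $C^{1,1}$ (Zimmer~\cite{Z2019}), and $\Omega$ is symmetric when it is convex (Frankel~\cite{F1989}) or semialgebraic~\cite{O2026}. For finite volume quotients of pseudoconvex domains, Zimmer~\cite{Z2018} answered a question of Yau by showing that a $C^2$ boundary forces $\Omega$ to be the ball. Symmetry has since been established for convex domains by Kuai, Liu, and Wu~\cite{KLW} and for domains with piecewise $C^2$ boundary by Pu and Wang~\cite{PW2026}.

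The classical non-symmetric examples look very different. They include the universal covers of Kodaira fibrations and the domains used by Griffiths~\cite{G1971} to uniformize Zariski open sets. They are built from quasi-Fuchsian groups, and Bowen~\cite{B1979} proved that the limit set of a quasi-Fuchsian closed surface group is either a round circle or has Hausdorff dimension greater than one. This suggests that a single dichotomy, symmetric or fractal, might lie behind all of the theorems above.

\begin{definition}
A bounded domain $\Omega\subset\Cb^d$ has \emph{boundary of minimal dimension} if $\Omega$ is the interior of its closure and the Hausdorff dimension $\dim_H\partial\Omega$ equals $2d-1$.
\end{definition}

No bounded domain has a boundary of smaller dimension. The first condition excludes the trivial examples obtained by deleting an analytic set from a symmetric domain.

\begin{question}\label{q}
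Suppose a bounded domain has boundary of minimal dimension and covers a compact manifold. Must it be symmetric?
\end{question}

In this paper we show that the answer is no. The fractal boundary of the classical examples comes from the way they are embedded, and a different embedding removes it.

By a \emph{family of hyperbolic curves} we mean a map $\overline{M}\setminus E\to N$ of connected complex manifolds, where $\overline{M}\to N$ is a proper holomorphic submersion whose fibers are connected curves of genus $g$, the smooth divisor $E\subset \overline M$ is an unbranched cover of $N$ of degree $n\geq0$, and $2g-2+n>0$. We call $M$ an \emph{iterated family of hyperbolic curves} if there is a tower
\[
M=M_d\to M_{d-1}\to\dots\to M_0=\{\text{point}\}
\]
of such families.

\begin{theorem}\label{thm:main}
Suppose $M$ is an iterated family of hyperbolic curves of dimension $d\geq1$. Then the universal cover of $M$ is biholomorphic to a contractible bounded domain in $\Cb^d$ with boundary of minimal dimension.
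\end{theorem}

Applied to Kodaira fibrations this answers Question~\ref{q}.

\begin{corollary}\label{cor:compact}
For every $d\geq2$ there is a contractible bounded domain $\Omega\subset\Cb^d$ which has boundary of minimal dimension, covers a projective manifold, and is not homogeneous. When $d$ is even one can require $\Aut(\Omega)$ to be discrete.
\end{corollary}

We also obtain a refinement of Griffiths' uniformization theorem. It shows that for finite volume quotients a boundary of minimal dimension places no restriction at all on the birational type.

\begin{corollary}\label{cor:griffiths}
Suppose $V$ is a smooth irreducible quasi-projective variety of dimension $d\geq1$. Every point of $V$ has a Zariski open neighborhood of finite Kobayashi--Eisenman volume whose universal cover is a bounded pseudoconvex domain in $\Cb^d$ with boundary of minimal dimension.
\end{corollary}

Let $\Tc_{g,n}$ be the Teichm\"uller space of surfaces of genus $g$ with $n$ punctures. A series of results says that its bounded realizations are irregular. For $g\geq 2$, no bounded realization of $\Tc_{g,0}$ has $C^2$ boundary~\cite{Y2011,GS2017,Z2018}, is convex~\cite{M2018}, or is even locally convex at a single boundary point~\cite{L2026}. Our last corollary goes in the other direction.

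\begin{corollary}\label{cor:teich}
If $g\leq2$ and $d=3g-3+n\geq1$, then $\Tc_{g,n}$ is biholomorphic to a bounded domain in $\Cb^d$ with boundary of minimal dimension. In particular, $\Tc_{2,0}$ is biholomorphic to a bounded domain in $\Cb^3$ whose boundary has Hausdorff dimension $5$.
\end{corollary}

\begin{remark}
These results mark a limit to rigidity, but they fall short of a classification. We do not determine all the domains with a compact quotient that can be realized with boundary of minimal dimension. Our method needs a fibration by discs and does not reach $\Tc_{g,n}$ for $g\geq3$. Finally, we control only the dimension of the boundary, not its $(2d-1)$-dimensional measure.
\end{remark}

\subsection{Outline of the proofs}

By work of Bers, the universal cover of a family of hyperbolic curves has the form
\[
\Fc=\{(t,w)\in B\times\Cb : w\in D_t\},
\]
where $B$ is the universal cover of the base and the $D_t$ form a holomorphic family of quasidiscs (Definition~\ref{def:family}). All of our results follow by induction from the next theorem.

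\begin{theorem}\label{thm:step}
Suppose $B\subset\Cb^m$ is a domain, $m\geq1$, and $\Fc\subset B\times\Cb$ is the total space of a holomorphic family of quasidiscs. Then there is a homeomorphism $H(t,w)=(t,H_t(w))$ of $B\times\Cb$ such that:
\begin{enumerate}
\item $H$ is holomorphic on $\Fc$,
\item $H(\Fc)\subset B\times\{\abs{w}\leq4\}$, and
\item the boundary of $H(\Fc)$ in $B\times\Cb$ has Hausdorff dimension at most $2m+1$.
\end{enumerate}
\end{theorem}

Bers obtains $\partial D_t$ by gluing a disc whose conformal structure varies with $t$ to an exterior disc whose structure is fixed. We are free to change the exterior structure. As long as it does not depend on $t$, the complex manifold $\Fc$ is unaffected, and the exterior structure need not be invariant under any group.

Now fix $t_0$ and, in a very thin collar of the circle, replace the exterior structure by the mirror image of the interior structure at $t_0$. This barely moves the domain, but the boundary curve over $t_0$ becomes analytic. Then the boundary over a neighborhood of $t_0$ has dimension close to $2m+1$. The essential point is that the size of this neighborhood does not depend on the exterior structure that we started with. So we can repeat the operation in thinner and thinner collars, returning to each of countably many neighborhoods infinitely often. Every step destroys the regularity gained earlier, but only at much smaller scales. Since Hausdorff dimension allows each part of a set to be covered at scales of its own, the limit has the required dimension.

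The use of widely separated ranges of scales is a standard way to make Hausdorff dimension smaller than box dimension. Quasiconformal deformations supported near a curve have been used to control its dimension in the theory of flexible curves, see~\cite{Bi1994,Ro2026}. For the behavior of the dimension of planar sets under holomorphic motions see~\cite{FRY2023,RY2026}.

\section{Preliminaries}

\subsection{Notations}

Let $\Db\subset\Cb$ be the unit disc. For $A\subset\Rb^N$ and $s>0$, the Hausdorff content of $A$ is
\[
\Hc^s_\infty(A)=\inf\Big\{\sum_i(\diam A_i)^s : A\subset\bigcup_iA_i\Big\}.
\]
The sets $A_i$ may be taken to be open. The content is countably subadditive, and $\dim_HA=\inf\{s:\Hc^s_\infty(A)=0\}$.

Let $\Mc$ be the set of $\sigma\in L^\infty(\Cb)$ with $\norm{\sigma}_\infty<1$ which vanish on $\{\abs z>2\}$. Let $\Mc_{\rm in}\subset\Mc$ consist of the elements which vanish outside $\Db$, and let $\Mc_{\rm out}\subset \Mc$ consist of those which vanish on $\Db$. If $\mu\in\Mc_{\rm in}$ and $\nu\in\Mc_{\rm out}$, then $\mu+\nu\in\Mc$.

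\subsection{Quasiconformal maps}\label{sec:qc}

We use the following classical facts, see~\cite{AB1960,A2006,AIM2009}.

\begin{enumerate}
\item[(Q1)] Every $\sigma\in L^\infty(\Cb)$ with $\norm{\sigma}_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism of $\Cb$, which is unique up to postcomposition with a complex affine map. When $\sigma\in\Mc$, let $w^\sigma$ denote the one with $w^\sigma(z)=z+O(1/z)$ at infinity.
\item[(Q2)] If $t\mapsto\sigma_t\in\Mc$ is holomorphic, then so is $t\mapsto w^{\sigma_t}(z)$ for every $z\in\Cb$.
\item[(Q3)] If $f_1,f_2$ have Beltrami coefficients $\sigma_1,\sigma_2$, then the coefficient of $f_1\circ f_2^{-1}$ at $f_2(z)$ is
\[
\frac{\sigma_1(z)-\sigma_2(z)}{1-\overline{\sigma_2(z)}\sigma_1(z)}\cdot\frac{\partial f_2(z)}{\overline{\partial f_2(z)}}.
\]
Quasiconformal maps preserve sets of measure zero and are conformal on any open set where their coefficient vanishes.
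\item[(Q4)] A family of $K$-quasiconformal homeomorphisms of $\Cb$ which is uniformly bounded on compact sets is uniformly H\"older continuous with exponent $1/K$ on compact sets.
\end{enumerate}

\begin{observation}\label{obs:four}
If $\sigma\in\Mc$ and $\abs z\leq2$, then $\abs{w^\sigma(z)}\leq4$.
\end{observation}

\begin{proof}
The function $\frac12w^\sigma(2\zeta)=\zeta+O(1/\zeta)$ is univalent on $\{\abs\zeta>1\}$. By Bieberbach's inequality, every value omitted by such a function has modulus at most $2$.
\end{proof}

The next estimate is also standard. We include the proof because we need it to be uniform.

\begin{lemma}\label{lem:stable}
For every $k<1$ there exist $q,C\in(1,\infty)$ such that
\[
\sup_{z\in\Cb}\abs{w^\sigma(z)-w^{\sigma'}(z)}\leq C\norm{\sigma-\sigma'}_{L^q}
\]
for all $\sigma,\sigma'\in\Mc$ with $\norm\sigma_\infty,\norm{\sigma'}_\infty\leq k$.
\end{lemma}

\begin{proof}
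Let $P$ be the Cauchy transform and $S$ the Beurling transform. The norm of $S$ on $L^p$ tends to $1$ as $p\to2$, so we can fix $2<p<p'$ for which $kS$ has norm less than $1$ on both $L^p$ and $L^{p'}$. Then $w^\sigma(z)=z+Ph(z)$, where $h$ is supported in $2\overline\Db$ and solves $h=\sigma(1+Sh)$. Define $h'$ in the same way using $\sigma'$. The Neumann series bounds $\norm{1+Sh'}_{L^{p'}(2\Db)}$ in terms of $k$. Since
\[
(I-\sigma S)(h-h')=(\sigma-\sigma')(1+Sh'),
\]
H\"older's inequality gives $\norm{h-h'}_{L^p}\leq C_1\norm{\sigma-\sigma'}_{L^q}$ with $1/q=1/p-1/p'$. Finally, $P$ is bounded from $L^p(2\Db)$ to $L^\infty(\Cb)$ because $p>2$.
\end{proof}

\subsection{Holomorphic families of quasidiscs}

\begin{definition}\label{def:family}
Let $B$ be a connected complex manifold. A \emph{holomorphic family of quasidiscs} over $B$ is given by maps $g_t:\Cb\setminus\Db\to\Cb$, $t\in B$, with the following property: each point of $B$ has an open neighborhood $U$ and a holomorphic map $\mu:U\to\Mc_{\rm in}$ such that
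\[
g_t=w^{\mu_t}|_{\Cb\setminus\Db}\quad\text{for all }t\in U.
\]
We call $\mu$ a \emph{local lift}. The quasidiscs are $D_t=\Cb\setminus g_t(\Cb\setminus\Db)=w^{\mu_t}(\Db)$, and the \emph{total space} is $\Fc=\{(t,w):t\in B,\ w\in D_t\}$.
\end{definition}

For $A\subset B$ we write
\[
\Sigma_A=\{(t,g_t(z)):t\in A,\ z\in\partial\Db\}.
\]
By Lemma~\ref{lem:stable} the bijection
\begin{equation}\label{eq:trivial}
U\times\Cb\to U\times \Cb,\qquad (t,z)\mapsto(t,w^{\mu_t}(z))
\end{equation}
is continuous, so by invariance of domain it is a homeomorphism. Hence $\Fc$ is open, $\Fc\to B$ is a topological disc bundle, and $\Sigma_B$ is the boundary of $\Fc$ in $B\times\Cb$. Also, $\Sigma_A$ is compact when $A$ is.

\begin{theorem}[Bers~\cite{Be1973}, see also~\cite{G1971}]\label{thm:bers} \
\begin{enumerate}
\item If $M\to N$ is a family of hyperbolic curves, then the universal cover of $M$ is biholomorphic to the total space of a holomorphic family of quasidiscs over the universal cover of $N$.
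\item If $2g-2+n>0$, then $\Tc_{g,n+1}$ is biholomorphic to the total space of a holomorphic family of quasidiscs over $\Tc_{g,n}$.
\end{enumerate}
\end{theorem}

We explain how this matches the usual formulation. Let $G$ be a torsion-free Fuchsian group with $G\backslash\Db$ of type $(g,n)$. Then $\Tc_{g,n}$ is the space of $G$-invariant Beltrami coefficients $\mu\in\Mc_{\rm in}$, where two are identified if the maps $w^\mu$ agree outside $\Db$. The quotient map has local holomorphic sections, so we get a holomorphic family of quasidiscs over $\Tc_{g,n}$. Its total space is the Bers fiber space. (Bers normalizes at three points of the circle instead of at infinity, which changes the fibers by M\"obius maps depending holomorphically on the base point.) Part (2) is the Bers isomorphism theorem. The Bers fiber space is also the universal cover of the universal family of punctured curves over $\Tc_{g,n}$. Pulling it back by the classifying map from the universal cover of $N$ to $\Tc_{g,n}$ gives part (1).

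\section{Flattening the boundary near one fiber}

Throughout this section and the next, $B\subset\Cb^m$ is a domain and $\Fc$ is the total space of a holomorphic family of quasidiscs over $B$.

\subsection{Changing the exterior structure}

Given $\nu\in\Mc_{\rm out}$ and a local lift $\mu$, define
\[
H^\nu_t=w^{\mu_t+\nu}\circ(w^{\mu_t})^{-1}\quad\text{and}\quad H^\nu(t,w)=(t,H_t^\nu(w)).
\]

\begin{lemma}\label{lem:hol}
The map $H^\nu$ does not depend on the local lift. It is a homeomorphism of $B\times\Cb$, it is holomorphic on $\Fc$, and it maps $\Fc$ into $B\times\{\abs w\leq4\}$.
\end{lemma}

\begin{proof}
By (Q3), the Beltrami coefficient of $H_t^\nu$ vanishes on $D_t$ and equals $\big(\nu g_t'/\overline{g_t'}\big)\circ g_t^{-1}$ outside $\overline{D_t}$, while $\partial D_t$ has measure zero. Moreover $H_t^\nu(w)=w+O(1/w)$. So by (Q1), $H^\nu_t$ is determined by $g_t$ and $\nu$. The map $(t,z)\mapsto(t,w^{\mu_t+\nu}(z))$ is a homeomorphism for the same reason as~\eqref{eq:trivial}, and hence so is $H^\nu$. The bound on $H^\nu(\Fc)$ follows from Observation~\ref{obs:four}.

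It remains to prove holomorphicity near a point $(t_0,w^{\mu_{t_0}}(z_0))$ with $z_0\in\Db$. For $z\in\Db$ the functions
\[
a_z(t)=w^{\mu_t}(z)\quad\text{and}\quad b_z(t)=w^{\mu_t+\nu}(z)=H^\nu_t(a_z(t))
\]
are holomorphic by (Q2). Choose $\rho>0$ and a neighborhood $V$ of $t_0$ such that $D_t$ contains the disc of radius $\rho$ about $a_{z_0}(t)$ for all $t\in V$. Since $H_t^\nu$ is conformal on $D_t$, on this disc we have
\begin{equation}\label{eq:taylor}
H_t^\nu(w)=\sum_{j\geq0}c_j(t)\big(w-a_{z_0}(t)\big)^j\quad\text{with}\quad\abs{c_j(t)}\leq4\rho^{-j}.
\end{equation}
As $z\to z_0$ the functions $a_z$ converge to $a_{z_0}$ locally uniformly on $V$. So the bounds in~\eqref{eq:taylor} imply that
\[
c_j(t)=\lim_{z\to z_0}\frac{b_z(t)-\sum_{i<j}c_i(t)\big(a_z(t)-a_{z_0}(t)\big)^i}{\big(a_z(t)-a_{z_0}(t)\big)^j}
\]
locally uniformly on $V$. For $z\neq z_0$ the denominator has no zeros, because $w^{\mu_t}$ is injective. By induction every $c_j$ is holomorphic. Then the series~\eqref{eq:taylor} is holomorphic in $(t,w)$.
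\end{proof}

\subsection{The flattening step}

In the next proposition it is crucial that the cube $Q$ is chosen before $\nu$.

\begin{proposition}\label{prop:flatten}
Suppose $t_0\in B$ and $s>2m+1$. Then there is a closed cube $Q\subset B$ centered at $t_0$ with the following property. For every $\nu\in\Mc_{\rm out}$, every compact set $L\subset B$, and every $\eta>0$ there exists $\nu'\in\Mc_{\rm out}$ such that:
\begin{enumerate}
\item $\abs{H^{\nu'}-H^\nu}\leq\eta$ on $L\times\Cb$, and
\item $\Hc^s_\infty\big(H^{\nu'}(\Sigma_Q)\big)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $K>1$ with $2m+K<s$, and a local lift $\mu:U\to\Mc_{\rm in}$ with $t_0\in U$. Since $\mu$ is continuous in the $L^\infty$ norm, there is a closed cube $Q\subset U$ centered at $t_0$ such that
\begin{equation}\label{eq:K}
\norm{\frac{\mu_t-\mu_{t_0}}{1-\overline{\mu_{t_0}}\mu_t}}_\infty\leq\frac{K-1}{K+1}\quad\text{for all }t\in Q.
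\end{equation}
Now let $\nu$, $L$, and $\eta$ be given.

\medskip
\noindent\textbf{Step 1:} The choice of $\nu'$. The reflection of $\mu_{t_0}$ in the unit circle is
\[
\mu^*(z)=\left(\frac{z}{\bar z}\right)^2\overline{\mu_{t_0}(1/\bar z)},\qquad\abs z>1.
\]
For $r\in(1,2)$, let $\nu_r$ equal $\mu^*$ on $\{1<\abs z<r\}$ and equal $\nu$ elsewhere. Then $\nu_r\in\Mc_{\rm out}$,
\[
\norm{\nu_r}_\infty\leq\max\{\norm\nu_\infty,\norm{\mu_{t_0}}_\infty\}<1,
\]
and $\nu_r\to\nu$ in $L^q$ as $r\to1$, for every $q<\infty$.

Cover $L$ by finitely many compact sets, each contained in the domain of some local lift $\tilde\mu$. On such a compact set $\norm{\tilde\mu_t}_\infty$ is bounded away from $1$, and
\[
\sup_{w\in\Cb}\abs{H_t^{\nu_r}(w)-H_t^\nu(w)}=\sup_{z\in\Cb}\abs{w^{\tilde\mu_t+\nu_r}(z)-w^{\tilde\mu_t+\nu}(z)}.
\]
By Lemma~\ref{lem:stable} this tends to zero as $r\to1$, uniformly in $t$. So we can fix $r$ such that $\nu'=\nu_r$ satisfies (1). For $t\in U$ set $f_t=w^{\mu_t+\nu'}$. Then
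\[
H^{\nu'}(\Sigma_Q)=\{(t,f_t(z)):t\in Q,\ z\in\partial\Db\}.
\]

\medskip
\noindent\textbf{Step 2:} The curve $\gamma=f_{t_0}(\partial\Db)$ has finite length. Let $W$ be the quasiconformal homeomorphism of the sphere which fixes $0,1,\infty$ and has Beltrami coefficient $\mu_{t_0}$ on $\Db$ and $\mu^*$ outside $\Db$. The map $z\mapsto 1/\overline{W(1/\bar z)}$ has the same coefficient and fixes the same three points, so it equals $W$. Hence $W(\partial\Db)=\partial\Db$.

The coefficients of $f_{t_0}$ and $W$ agree on $r\Db$. So $f_{t_0}\circ W^{-1}$ is conformal on $W(r\Db)$, which is a neighborhood of $\partial\Db$. Therefore $\gamma=(f_{t_0}\circ W^{-1})(\partial\Db)$ is a real analytic Jordan curve.

\medskip
\noindent\textbf{Step 3:} Covering the boundary over $Q$. Let $\psi_t=f_t\circ f_{t_0}^{-1}$. The coefficients of $f_t$ and $f_{t_0}$ agree outside $\Db$. So by (Q3) and~\eqref{eq:K}, the map $\psi_t$ is $K$-quasiconformal for all $t\in Q$, whatever the value of $\norm{\nu'}_\infty$. Since $\psi_t(x)$ is jointly continuous in $t$ and $x$, we can apply (Q4) to the family $\{\psi_t\}_{t\in Q}$. Further, for $x\in\gamma$ the function $t\mapsto\psi_t(x)$ is holomorphic on $U$ and bounded by $4$. By Cauchy's estimates it is Lipschitz on $Q$ with a constant independent of $x$. Thus there is some $C>0$ with
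\[
\abs{\psi_t(x)-\psi_{t'}(x')}\leq C\big(\abs{t-t'}+\abs{x-x'}^{1/K}\big)
\]
for all $t,t'\in Q$ and $x,x'\in\gamma$.

For small $\delta>0$, cover $Q$ by $O(\delta^{-2m})$ subcubes of diameter at most $\delta$. Using Step 2, cover $\gamma$ by $O(\delta^{-K})$ subarcs of diameter at most $\delta^K$. The map $(t,x)\mapsto(t,\psi_t(x))$ sends $Q\times\gamma$ onto $H^{\nu'}(\Sigma_Q)$, and it sends the product of a subcube and a subarc to a set of diameter $O(\delta)$. So
\[
\Hc^s_\infty\big(H^{\nu'}(\Sigma_Q)\big)=O(\delta^{s-2m-K}),
\]
with an implied constant that does not depend on $\delta$. Letting $\delta\to0$ proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:step}}

For each integer $\ell\geq1$, apply Proposition~\ref{prop:flatten} with $s=2m+1+1/\ell$ at every point of $B$, and select countably many of the resulting cubes which cover $B$. This gives a countable collection of pairs $(Q,s)$. Let $(Q_j,s_j)_{j\geq1}$ be a sequence of these pairs in which each pair occurs infinitely often. Fix compact sets $L_1\subset L_2\subset\cdots\subset B$ such that $Q_j\subset L_j$ and the interiors of the $L_j$ cover $B$.

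\begin{lemma}
There exist $\nu_j\in\Mc_{\rm out}$ and $\eta_j>0$ such that the maps $H^j=H^{\nu_j}$ satisfy the following for all $j\geq1$:
\begin{enumerate}
\item[(a)] the closed $\eta_j$-neighborhood $N_j$ of $H^j(\Sigma_{Q_j})$ has $\Hc_\infty^{s_j}(N_j)\leq1/j$,
\item[(b)] $\abs{H^j(t,w)-H^j(t,w')}\geq3\eta_j$ whenever $t\in L_j$, $\abs w,\abs{w'}\leq j$, and $\abs{w-w'}\geq1/j$,
\item[(c)] $\abs{H^{j+1}-H^j}\leq\eta_j/2$ on $L_j\times\Cb$, and $\eta_{j+1}\leq\eta_j/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\nu_0=0$, $\eta_0=1$, and $L_0=L_1$. Suppose $\nu_{j-1}$ and $\eta_{j-1}$ have been chosen. Using the property of the pair $(Q_j,s_j)$ from Proposition~\ref{prop:flatten}, we find $\nu_j$ with $\abs{H^j-H^{j-1}}\leq\eta_{j-1}/2$ on $L_{j-1}\times\Cb$ and $\Hc_\infty^{s_j}(H^j(\Sigma_{Q_j}))=0$.

Cover $H^j(\Sigma_{Q_j})$ by open sets $A_i$ with $\sum(\diam A_i)^{s_j}\leq1/j$. Since $H^j(\Sigma_{Q_j})$ is compact, these sets also cover $N_j$ when $\eta_j$ is small, which gives (a). Since $H^j$ is continuous and injective, and the triples $(t,w,w')$ in (b) form a compact set, (b) also holds when $\eta_j$ is small. Pick such an $\eta_j\leq\eta_{j-1}/2$.
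\end{proof}

By (c), the maps $H^j$ converge to a continuous map $H(t,w)=(t,H_t(w))$ on $B\times\Cb$, and
\begin{equation}\label{eq:close}
\abs{H-H^j}\leq\sum_{i\geq j}\frac{\eta_i}{2}\leq\eta_j\quad\text{on }L_j\times\Cb.
\end{equation}
Parts (1) and (2) of the theorem then follow from Lemma~\ref{lem:hol}.

The norms $\norm{\nu_j}_\infty$ may approach $1$, so $H_t$ need not be quasiconformal. We check directly that $H$ is a homeomorphism. If $t\in B$ and $w\neq w'$, then (b) and~\eqref{eq:close} give
\[
\abs{H_t(w)-H_t(w')}\geq\eta_j>0
\]
for large $j$. So $H$ is injective, and by invariance of domain $H$ and all the maps $H_t$ are open. Each function $H^{\nu_j}_t(w)-w$ is bounded on $\Cb$, so by~\eqref{eq:close} the same is true of $H_t(w)-w$. Hence $H_t$ is proper. Its image is then both open and closed, so it is onto.

Consequently the boundary of $H(\Fc)$ in $B\times\Cb$ is $H(\Sigma_B)$. Let $(Q,s)$ be one of our pairs. There are infinitely many $j$ with $(Q_j,s_j)=(Q,s)$, and for each of them~\eqref{eq:close} shows that $H(\Sigma_Q)\subset N_j$. So (a) implies that
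\[
\Hc^s_\infty\big(H(\Sigma_Q)\big)=0.
\]
For fixed $s=2m+1+1/\ell$, countably many of these cubes cover $B$, and thus $\Hc^s_\infty(H(\Sigma_B))=0$. Since $\ell$ was arbitrary, $\dim_HH(\Sigma_B)\leq2m+1$. This proves part (3). \qed

\section{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proposition}\label{prop:induct}
Suppose $B\subset\Cb^m$ is a contractible bounded domain with boundary of minimal dimension. Then the total space of any holomorphic family of quasidiscs over $B$ is biholomorphic to a contractible bounded domain in $\Cb^{m+1}$ with boundary of minimal dimension.
\end{proposition}

\begin{proof}
Let $\Fc$ be the total space, let $H$ be the map from Theorem~\ref{thm:step}, and set $\Omega=H(\Fc)$. Since $H|_\Fc$ is holomorphic and injective, $\Omega$ is a bounded domain biholomorphic to $\Fc$. It is a disc bundle over $B$ and hence contractible. We have
\[
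\partial\Omega\subset H(\Sigma_B)\cup\big(\partial B\times\{\abs w\leq4\}\big).
\]
The first set has dimension at most $2m+1$. The product of a set of diameter at most $\delta\leq 1$ with $\{\abs w\leq4\}$ can be covered by $O(\delta^{-2})$ sets of diameter $O(\delta)$. So the second set has dimension at most $\dim_H\partial B+2=2m+1$. In the other direction, the orthogonal projection of $\partial\Omega$ to a real hyperplane contains the projection of $\Omega$, which is open. Hence $\dim_H\partial\Omega=2m+1$.

Finally, suppose $(t,w)$ is an interior point of $\overline\Omega$. Then $t$ is an interior point of $\overline B$, so $t\in B$. Over a neighborhood $U$ of $t$, the composition of~\eqref{eq:trivial} with $H$ is a homeomorphism of $U\times\Cb$ which takes $U\times\Db$ to $\Omega\cap(U\times\Cb)$. Since $U\times\Db$ is the interior of its closure in $U\times\Cb$, we conclude that $(t,w)\in\Omega$.
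\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $d$. When $d=1$ the universal cover is $\Db$. When $d>1$, use the induction hypothesis to identify the universal cover of $M_{d-1}$ with a contractible bounded domain $B\subset\Cb^{d-1}$ with boundary of minimal dimension. Definition~\ref{def:family} only involves the complex structure of the base. So by Theorem~\ref{thm:bers}(1), the universal cover of $M$ is the total space of a holomorphic family of quasidiscs over $B$. Now apply Proposition~\ref{prop:induct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Kodaira~\cite{K1967} constructed projective surfaces $X$ with a holomorphic submersion onto a curve $Y$ which is not locally trivial, where $Y$ and the fibers have genus at least two. By a theorem of Shabat~\cite{S1977} (see also~\cite{GR2016}), the universal cover of such a Kodaira fibration has discrete automorphism group.

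Let $M=X^k$ if $d=2k$, and $M=X^k\times Y$ if $d=2k+1$. Then $M$ is projective and is an iterated family of hyperbolic curves. Let $\Omega$ be the domain provided by Theorem~\ref{thm:main}. By a theorem of H.~Cartan, the identity component of the automorphism group of a product of bounded domains is the product of the identity components for the factors. So the identity component of $\Aut(\Omega)$ is trivial when $d$ is even, and has orbits of complex dimension one when $d$ is odd. In neither case is $\Omega$ homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:griffiths}]
The Zariski neighborhoods constructed by Griffiths in the proof of~\cite[Theorem I]{G1971} are iterated families of hyperbolic curves. Their universal covers are Stein by that theorem, and their Kobayashi--Eisenman volume is finite by~\cite[Proposition 8.12]{G1971}. So the corollary follows from Theorem~\ref{thm:main}.
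\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:teich}]
Both $\Tc_{0,4}$ and $\Tc_{1,1}$ are biholomorphic to $\Db$. Induction on $n$, using Theorem~\ref{thm:bers}(2) and Proposition~\ref{prop:induct}, proves the corollary in genus zero and one. Every closed Riemann surface of genus two is hyperelliptic, and this gives the classical biholomorphism $\Tc_{2,0}\cong\Tc_{0,6}$. Starting from it, the same induction proves the corollary in genus two.
\end{proof}

\end{document}
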